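# The mixing coefficients of every ergodic process can be estimated from one sample path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct estimators of the $\alpha$-, $\beta$-, $\rho$-, $\phi$-, $\psi$- and information-mixing coefficients that converge almost surely, at every lag, for every stationary ergodic process. No mixing, summability or smoothness is assumed. The estimates eventually lie below the true coefficients at all lags simultaneously. Hence every monotone lower semicontinuous functional of the coefficients can be estimated, and any prescribed bound on them can be tested against all ergodic alternatives. The proof rests on a zero–one law for slowly varying observables. The same law extends the Marton–Shields theorem on empirical block distributions from $\beta$-mixing processes to all ergodic processes with $\alpha(m)<1/4$ for some $m$. It also shows that the kernel density estimator with the usual bandwidths is strongly $L^1$-consistent for every $\alpha$-mixing process with a density, whatever the mixing rate.

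## 1. The problem and earlier work

Throughout, $(X_t)_{t\in\mathbb Z}$ is a stationary ergodic process with values in a standard Borel space $\mathcal X$. We observe $X_1,\dots,X_n$. We write $\mathcal F_a^b=\sigma(X_t:a\le t\le b)$, use $\|\cdot\|$ for the $\ell_1$ norm and $|\cdot|$ for the Euclidean norm, and take natural logarithms.

A *table* is a probability distribution $p$ on a product of two finite sets, with marginals $p_1,p_2$. Omitting terms with a zero denominator, and with $\sup\emptyset=0$, put

$$
\begin{aligned}
\alpha[p]&=\max_{A,B}|p(A\times B)-p_1(A)p_2(B)|, &
\beta[p]&=\tfrac12\|p-p_1\otimes p_2\|,\\
\rho[p]&=\sup_{f,g}|\mathrm{Corr}_p(f(u),g(v))|, &
\phi[p]&=\max_{A,B}\Big|\frac{p(A\times B)}{p_1(A)}-p_2(B)\Big|,\\
\psi[p]&=\max_{A,B}\Big|\frac{p(A\times B)}{p_1(A)p_2(B)}-1\Big|, &
I[p]&=\sum_{u,v}p(u,v)\log\frac{p(u,v)}{p_1(u)p_2(v)}.
\end{aligned}
$$

The letter $c$ stands for any of $\alpha,\beta,\rho,\phi,\psi,I$. For $m\ge1$, the *mixing coefficient* $c(m)$ is the supremum of $c[\mathrm{law}(U,V)]$ over finite-valued $U$ and $V$ that are measurable for $\mathcal F_{-\infty}^0$ and $\mathcal F_m^\infty$ respectively. These are the classical coefficients [2]. For a finite alphabet, $I(1)$ is the excess entropy.

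The sequence $c(m)$ is nonincreasing. Its largest possible value $\bar c$ is $\frac14,1,1,1,\infty,\infty$ in the six cases.

Mixing assumptions underlie much of the statistics of dependent data, so one wants to know whether $c(m)$ can be learned from the data. The best previous results are as follows.

* Khaleghi and Lugosi [7] estimate $\sum_m\alpha(m)$ and $\sum_m\beta(m)$ for all ergodic processes. They estimate individual coefficients, and test bounds such as $\alpha(m)\le\gamma(m)$, only when the coefficients are summable. They ask about $\phi$.
* Yao [16] estimates $\sum_m\phi(m)$ for all ergodic processes, and the individual $\phi(m)$ when the sum is finite. That paper explicitly does not claim consistency for individual coefficients under ergodicity alone. It records that Khaleghi (2025) and Karagulyan and Alquier (2026) list the estimation of the $\phi$-coefficients as open.
* Estimators of $\beta(m)$ exist for $\beta$-mixing processes with regular densities [11] and for classes of Markov processes [5, 15].
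* For a $\beta$-mixing process on a finite alphabet with entropy rate $h$, Marton and Shields [10] prove that the empirical law of blocks of length at most $(\log n)/(h+\varepsilon)$ is strongly consistent in total variation. This yields estimators of $\alpha(m)$ and $\beta(m)$ for such processes.
* Nobel [13] tests polynomial decay rates for covariance-based mixing conditions. Morvai and Weiss [12] test independence against all ergodic alternatives.

The upper bounds in [7, 16] come from the rate in the ergodic theorem that summability provides. A bound on $\alpha(m)$ or $\beta(m)$ at one lag provides no such rate. We show that none is needed.

## 2. Results

**Theorem 1.** *For each $c\in\{\alpha,\beta,\rho,\phi,\psi,I\}$ there are explicit statistics $\hat c_n(m)$ of $X_1,\dots,X_n$, not depending on the law, such that for every stationary ergodic process the following hold almost surely.*

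1. *$\hat c_n(m)\to c(m)$ in $[0,\infty]$ for every $m\ge1$.*
2. *There is a random $n_0$ such that $\hat c_n(m)\le c(m)$ for all $n\ge n_0$ and all $m\ge1$.*

The estimator is defined in (4). The second assertion lets one estimator serve many purposes.

**Corollary 2.** *Let $F:[0,\infty]^{\mathbb N}\to[0,\infty]$ be nondecreasing and lower semicontinuous in the product topology. For every stationary ergodic process, $F(\hat c_n)\to F(c)$ almost surely. For every $a\ge0$, the test that accepts the hypothesis $F(c)\le a$ exactly when $F(\hat c_n)\le a$ almost surely makes only finitely many errors.*

*Proof.* Assertion 1 gives $\liminf F(\hat c_n)\ge F(c)$. Assertion 2 gives $F(\hat c_n)\le F(c)$ eventually. ∎

Examples include:

* all series $\sum_m w_m c(m)^r$ with $w_m\ge0$ and $r>0$, among them the sums in [7, 16] and the series $\sum_j\rho(2^j)$ and $\sum_m\alpha(m)^{\delta/(2+\delta)}$ of central limit theory;
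* the hypothesis that $c(m)\le\gamma(m)$ for all $m$, for an arbitrary function $\gamma$, against all other ergodic processes;
* the mixing time $1+\sup\{m:c(m)>a\}$, which is eventually identified exactly whenever it is finite.

Call the process *saturated* if $c(m)=\bar c$ for all six coefficients and all $m$, and *unsaturated* otherwise. In particular, it is unsaturated if $\alpha(m)<1/4$ for a single $m$.

**Theorem 3.** *Let $W_n$ be a measurable function of $X_1,\dots,X_{k_n}$ with at most $D_n$ values. Assume that $k_n$ is nondecreasing, $\log k_n=o(\log n)$, and $W_n$ is a function of $W_{n+1}$. Let $p_n$ be the law of $W_n$, and $\hat p_n$ its empirical law over the $n-k_n+1$ sliding windows of the sample. Then $\|\hat p_n-p_n\|\to0$ almost surely in each of the following cases, where $\varepsilon\in(0,1)$ is fixed and the inequalities are required only for large $n$.*

* *(a) The process is unsaturated and $\log D_n=o(\log n)$.*
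* *(b) The process is unsaturated, $\mathcal X$ is finite, $W_n=(X_1,\dots,X_{k_n})$, and $k_n\le(\log n)/(h+\varepsilon)$, where $h$ is the entropy rate.*
* *(c) $\alpha(m)\to0$, at any rate, and $D_n\le n^{1-\varepsilon}$.*

Case (b) extends the theorem of [10]. Its constant is sharp: if $0<\varepsilon<h$ and $k_n\ge(\log n)/(h-\varepsilon)$, then any $n$ blocks carry vanishing mass, by the Shannon–McMillan theorem.

The estimator of Theorem 1, like those of [7, 16], uses extremely slowly growing windows. For $\alpha$ and $\beta$, Theorem 3 shows that the plain plug-in estimator works with windows of nearly logarithmic size. Fix a Borel injection of $\mathcal X$ into $\{0,1\}^{\mathbb N}$, and let $q_\ell(x)$ be the first $\ell$ digits of the image of $x$.

**Corollary 4.** *Let $W_n=(q_{\ell_n}(X_1),\dots,q_{\ell_n}(X_{k_n}))$, where $k_n,\ell_n\uparrow\infty$ and $k_n\ell_n=o(\log n)$. If $2\le|\mathcal X|<\infty$, one may instead take $W_n=(X_1,\dots,X_{k_n})$ with $k_n\uparrow\infty$ and $|\mathcal X|^{k_n}\le n^{1-\varepsilon}$.*

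*For $c\in\{\alpha,\beta\}$, let $\tilde c_n(m)$ be the maximum over $1\le j\le k_n-m$ of the coefficient $c$, computed under $\hat p_n$, between the coordinates up to $j$ and the coordinates from $j+m$ on. Then $\tilde c_n(m)\to c(m)$ almost surely for every stationary ergodic process.*

**Corollary 5.** *Let $\mathcal X=\mathbb R^d$ and let $X_1$ have a density $f$. Let $\kappa$ be any probability density, let $b_n\to0$ be positive, and put*
$$f_n(x)=\frac1{nb_n^d}\sum_{t=1}^n\kappa\Big(\frac{x-X_t}{b_n}\Big).$$
*Then $\int|f_n-f|\to0$ almost surely if $\alpha(m)\to0$ and $nb_n^d\ge n^\varepsilon$ for large $n$. The same holds if the process is unsaturated and $\log(1/b_n)=o(\log n)$.*

The consistency theorems for $\alpha$-mixing data that I know of assume a decay rate. No density estimator is consistent for all ergodic processes [1], so "unsaturated" cannot be dropped here or in Theorem 3(a).

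The last result shows that the one-sidedness in Theorem 1 is unavoidable.

**Proposition 6.** *Consider binary ergodic processes and any of the six coefficients. No strongly consistent estimator of $c(1)$ is, for every such process, eventually at least $c(1)$. None of the hypotheses "$c(m)\to0$", "$\sum_m c(m)<\infty$" and "$c(m)$ decays geometrically" has a consistent test against its complement.*

**Idea of the proof.** At some scale in any long list of dyadic scales, the empirical distributions computed from the past and from the future nearly agree. After rounding, they are information shared by the past and the distant future. If this information has a non-atomic law, the process is saturated, and no estimator can overshoot. Otherwise ergodicity makes the rounded empirical distributions eventually deterministic. They then approximate the true law conditioned on a likely event that past and future share, and such conditioning does not increase the coefficients.

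## 3. A zero–one law for slow observables

We work on $\Omega=\mathcal X^{\mathbb Z}$ with the shift $T$, so that $X_t\circ T=X_{t+1}$. Put $\mathsf A_Nf=N^{-1}\sum_{t=0}^{N-1}f\circ T^t$. If $\|f\|\le1$ pointwise, then for $s\ge0$,
$$\|\mathsf A_Nf\circ T^s-\mathsf A_Nf\|\le 2s/N,\qquad \|\mathsf A_n\mathsf A_Nf-\mathsf A_nf\|\le 2N/n.\tag{1}$$

We use two elementary properties of the six functionals.

* **(P1)** Applying a map to each coordinate of a table does not increase $c$.
* **(P2)** On tables of a fixed size, $c$ is lower semicontinuous. Moreover, $\alpha$ and $\beta$ are $2$-Lipschitz in $\|\cdot\|$, whatever the size.

For (P2), note that $\alpha,\beta,I$ are continuous. Each of $\rho,\phi,\psi$ is a supremum of nonnegative expressions, each continuous on the open set where it is defined.

Let $\Delta_r$ be the uniform law on the diagonal of $\{1,\dots,r\}^2$. Direct computation gives $c[\Delta_r]\to\bar c$ as $r\to\infty$ in all six cases.

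**Lemma 7 (zero–one law).** *Let the process be unsaturated. Let $Y_j$ be finite-valued and $\mathcal F_1^{s_j}$-measurable, with $s_j\to\infty$. Suppose that*
$$\tau_j=\mathbb P(Y_j\circ T\ne Y_j)+\mathbb P(Y_j\circ T^{s_j}\ne Y_j)$$
*is summable. Then there are constants $y_j$ such that, almost surely, $Y_j=y_j$ for all large $j$.*

*Proof.* Suppose first that the law of the sequence $(Y_j)_{j\ge1}$ has an atom $(y_j)$. The event $\{Y_j=y_j\text{ for all large }j\}$ then has positive probability. By the Borel–Cantelli lemma it is $T$-invariant up to a null set. By ergodicity it has probability one.

Suppose now that the law has no atom. Then no tail $(Y_j)_{j\ge K}$ has an atom either, since the omitted variables take finitely many values. Given $r$ and $K$, we can therefore choose a Borel map $g$ such that $S=g((Y_j)_{j\ge K})$ is uniform on $\{1,\dots,r\}$. Put
$$U=g\big((Y_j\circ T^{-s_j})_{j\ge K}\big),\qquad V=g\big((Y_j\circ T^{s_j})_{j\ge K}\big).$$
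Then $U$ is $\mathcal F_{-\infty}^0$-measurable. For any fixed $m$, $V$ is $\mathcal F_m^\infty$-measurable once $K$ is large.

By stationarity, $U=V=S$ outside an event of probability at most $2\sum_{j\ge K}\tau_j$. So the law of $(U,V)$ tends to $\Delta_r$ as $K\to\infty$, and (P2) gives $c(m)\ge c[\Delta_r]$. Letting $r\to\infty$ shows that the process is saturated, a contradiction. ∎

Slow observables are supplied by a square function estimate of a standard kind (compare [6]).

**Lemma 8.** *If $f:\Omega\to\mathbb R^D$ satisfies $\mathbb E|f|^2\le1$, then*
$$\sum_{N=1,2,4,\dots}\ \max_{|s|\le2N}\mathbb E|\mathsf A_Nf\circ T^s-\mathsf A_Nf|^2\le36 .$$

*Proof.* Let $\sigma$ be the sum of the spectral measures on $[-\pi,\pi]$ of the coordinates of $f$. Its mass is at most $1$. The expectation in the statement equals
$$\int|e^{is\theta}-1|^2\,\Big|\frac1N\sum_{t=0}^{N-1}e^{it\theta}\Big|^2\,d\sigma(\theta).$$
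The average inside has modulus at most $\min\{1,\pi/(N|\theta|)\}$. So for $|s|\le2N$ the integrand is at most $4\min\{N^2\theta^2,\ \pi^2/(N^2\theta^2)\}$. For fixed $\theta\ne0$, these bounds form two geometric series with ratio $1/4$ and terms at most $4\pi$. Their sum is at most $32\pi/3<36$. ∎

The next proposition replaces the missing rate in the ergodic theorem. Averages do concentrate at a universal rate, but around a conditional mean.

**Proposition 9.** *Let the process be unsaturated. Let $f_j$ be an $\mathcal F_1^{L_j}$-measurable random probability vector in $\mathbb R^{D_j}$, with $L_j\to\infty$. Let $\eta_j>0$ be summable. Let $\mathcal N_j$ be a finite set of at least $D_j^3\eta_j^{-4}$ powers of two, all at least $L_j$.*

*Then there are nonrandom $N_j\in\mathcal N_j$ and events $G_j\in\mathcal F_1^{2N_j}$, depending on the law, such that:*

1. *almost surely $G_j$ occurs for all large $j$, and in particular $\mathbb P(G_j)\to1$;*
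2. *$\mathbb P(1_{G_j}\circ T^{s}\ne1_{G_j})\le18\eta_j$ for $s=\pm2N_j$;*
3. *for all large $j$, we have $\|\mathsf A_{N_j}f_j-\mathbb E[f_j\mid G_j]\|\le37\eta_j$ on $G_j$.*

*Proof.* We drop the index $j$. By Lemma 8 and the Cauchy–Schwarz inequality, there is $N\in\mathcal N$ for which $Z=\mathsf A_Nf$ satisfies
$$\mathbb E\|Z\circ T^s-Z\|\le\sqrt{36D/|\mathcal N|}\le6\eta^2/D\qquad(|s|\le2N).$$

Partition $\mathbb R^D$ by a grid of half-open cubes of side $\eta/D$, translated uniformly at random. Two points $z,z'$ fall in different cubes with probability at most $(D/\eta)\|z-z'\|$. Let $Y$ be the cube containing $Z$, and put $d_s=\mathbb P(Y\circ T^s\ne Y)$. For $|s|\le2N$, the mean of $d_s$ over translations is at most $6\eta$. Fix a translation for which
$$d_1+d_{2N}+\frac1N\sum_{s=0}^{N-1}d_s\le18\eta.\tag{2}$$

The variable $Y$ is finite-valued and $\mathcal F_1^{2N}$-measurable. So Lemma 7 applies with $s_j=2N_j$, and the events $G_j=\{Y_j=y_j\}$ satisfy assertions 1 and 2.

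By stationarity,
$$\mathbb E[1_GZ]-\mathbb E[1_Gf]=\frac1N\sum_{s=0}^{N-1}\mathbb E\big[(1_G-1_G\circ T^s)\,f\circ T^s\big].$$
By (2), this vector has norm at most $18\eta$. Once $\mathbb P(G)\ge1/2$, it follows that $\|\mathbb E[Z\mid G]-\mathbb E[f\mid G]\|\le36\eta$. On $G$, the vector $Z$ lies in a fixed cube of $\ell_1$-diameter $\eta$, so $\|Z-\mathbb E[Z\mid G]\|\le\eta$. This proves assertion 3. ∎

## 4. Proof of Theorem 1

### 4.1 The estimator

The block $\Xi_k=(q_k(X_1),\dots,q_k(X_{3k}))$ takes values in a set of size $2^{3k^2}$. Let $\pi_k$ be its law and $\hat\pi_{k,N}=\mathsf A_N\delta_{\Xi_k}$ its empirical law.

For a law $z$ on this set and $m\le k$, let $z^{[m]}$ be the table formed by the coordinates $1,\dots,k$ and the coordinates $k+m,\dots,2k+m-1$. After a shift by $k$, these two groups of coordinates of $\Xi_k$ generate $\sigma$-fields that increase to $\mathcal F_{-\infty}^0$ and $\mathcal F_m^\infty$. Finite-valued variables measurable for the limit fields are therefore limits in probability of functions of the two groups. By (P1) and (P2),
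$$c[\pi_k^{[m]}]\uparrow c(m)\qquad(k\to\infty).\tag{3}$$

Put $J_k=2^{13k^2}$ and $\mathcal N_k=\{2^i:J_k<i\le2J_k\}$. For $m\le k$ define
$$\hat c^{(k)}(m)=\Big(\min_{N\in\mathcal N_k}\ \min_{p:\ \|p-\hat\pi_{k,N}^{[m]}\|\le1/k}c[p]\ -\ \frac1k\Big)_+ ,\tag{4}$$
where $p$ ranges over tables of the same size. Put $\hat c^{(k)}(m)=0$ for $m>k$.

Finally, let $\hat c_n=\hat c^{(k)}$ for the largest $k$ with $4^{J_k}+3k\le n$, and $\hat c_n=0$ if there is no such $k$. This statistic depends on finitely many digits of $X_1,\dots,X_n$, so it is measurable.

### 4.2 The lower bound

Fix $l\ge m$ and let $k\ge l$. In a table of level $k$, keep the last $l$ symbols of the first group and the first $l$ symbols of the second, and keep $l$ digits of each symbol. This maps $\hat\pi_{k,N}^{[m]}$ to $\hat\pi_{l,N}^{[m]}\circ T^{k-l}$.

By (1), the image of a minimizing table in (4) is within $1/k+2k/N$ of $\hat\pi_{l,N}^{[m]}$, for some $N>2^{J_k}$. By the ergodic theorem, these images converge almost surely to $\pi_l^{[m]}$ as $k\to\infty$. Using (P1) and (P2), and then letting $l\to\infty$ in (3), we get
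$$\liminf_k\hat c^{(k)}(m)\ge c(m)\quad\text{almost surely}.$$
It remains to prove assertion 2, which then also gives assertion 1.

### 4.3 Conditioning on a likely shared event

Write $(1-\epsilon)Q\oplus\epsilon Q'$ for the block-diagonal table with blocks $(1-\epsilon)Q$ and $\epsilon Q'$.

**Lemma 10.** *Let $c\in\{\alpha,\beta,I\}$ and $R=(1-\epsilon)Q\oplus\epsilon Q'$, with $0\le\epsilon<1$. Then $c[R]\ge\min\{c[Q],\theta_c(\epsilon)\}$, where*
$$\theta_\alpha(\epsilon)=\Big(\frac{1-\epsilon}{2-\epsilon}\Big)^2,\qquad\theta_\beta(\epsilon)=1-\epsilon,\qquad\theta_I(\epsilon)=\log\frac1\epsilon .$$
*In each case $\theta_c(\epsilon)\to\bar c$ as $\epsilon\to0$.*

*Proof.* The case $\epsilon=0$ is trivial. For $I$ we have
$$I[R]=(1-\epsilon)\Big(I[Q]+\log\frac1{1-\epsilon}\Big)+\epsilon\Big(I[Q']+\log\frac1\epsilon\Big)\ge(1-\epsilon)I[Q]+\epsilon\,\theta_I(\epsilon).$$

For $\beta$ we have
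$$1-\beta[R]=\sum\min\{R,R_1\otimes R_2\}\le(1-\epsilon)(1-\beta[Q])+\epsilon^2 .$$
This says that $\beta[R]\ge(1-\epsilon)\beta[Q]+\epsilon\,\theta_\beta(\epsilon)$.

For $\alpha$, write $\alpha[Q]=s^2$ with $s\ge0$. Choose $A,B$ with $Q(A\times B)-xy=s^2$, where $x=Q_1(A)$ and $y=Q_2(B)$. Complementing both sets preserves the covariance, so we may assume $x+y\ge1$. By symmetry we may assume $x\le y$.

Put $t=\sqrt{x(1-y)}$. Then $s\le t$ because $Q(A\times B)\le x$. The two assumptions give $t\le x$ and $t\le1/2$. Hence
$$xy=x-t^2\ge t-t^2\ge s-s^2 .$$
Regard $A$ and $B$ as sets of rows and columns of the first block of $R$. Their covariance under $R$ is $(1-\epsilon)(s^2+\epsilon xy)$, so
$$\alpha[R]\ge g(s):=(1-\epsilon)^2s^2+\epsilon(1-\epsilon)s.$$
The function $g$ is increasing, and $g(u)\ge u^2$ for $0\le u\le(1-\epsilon)/(2-\epsilon)$. The claim follows. ∎

### 4.4 The upper bound

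At lags where $c(m)=\bar c$ there is nothing to prove. So suppose that there is a least $m_0$ with $b:=c(m_0)<\bar c$. Then the process is unsaturated, and $c(m)\le b$ for $m\ge m_0$. All estimates below are uniform in $m_0\le m\le k$.

Apply Proposition 9 with $f_k=\delta_{\Xi_k}$, $L_k=3k$ and $\eta_k=2^{-k}$. This is allowed because $J_k\ge2^{9k^2+4k}$. We obtain $N=N_k\in\mathcal N_k$ and $G=G_k$, with $\epsilon_k:=\mathbb P(G^c)\to0$.

Define events $G^\pm$ by $1_{G^\pm}=1_G\circ T^{\pm2N}$. Then
$$G^-\in\mathcal F_{-\infty}^0,\qquad G^+\in\mathcal F_{2N+1}^\infty\subset\mathcal F_{k+m}^\infty,\qquad\mathbb P(G\,\triangle\,G^\pm)\le18\eta_k.\tag{5}$$
Let $U,V$ be the two groups of coordinates of $\Xi_k$ at lag $m$, and let $Q$ be the law of $(U,V)$ given $G$. By Proposition 9, almost surely for all large $k$,
$$\|\hat\pi_{k,N}^{[m]}-Q\|\le37\eta_k\quad\text{for all }m\le k.\tag{6}$$

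**The cases $c=\rho,\phi,\psi$.** The complements of $G^-$ and $G^+$ each have probability $\epsilon_k$. By (5), their intersection has probability at least $\epsilon_k-36\eta_k$. By the definition of $b$, that probability is at most $\epsilon_k^2+b\epsilon_k$ for $\rho$ and $\phi$, where $b<1$. For $\psi$ it is at most $(1+b)\epsilon_k^2$, where $b<\infty$.

Since $\epsilon_k\to0$, in each case $\epsilon_k=O(\eta_k)$. Also $\|Q-\pi_k^{[m]}\|\le2\epsilon_k$. So by (6), the true table $\pi_k^{[m]}$ is eventually one of the competitors in (4). Then (3) gives $\hat c^{(k)}(m)\le c(m)$.

**The cases $c=\alpha,\beta,I$.** Here we have no rate for $\epsilon_k$. Let
$$R=\mathrm{law}\big((U,1_G),(V,1_G)\big),\qquad R'=\mathrm{law}\big((U,1_{G^-}),(V,1_{G^+})\big).$$
By (5) and stationarity, $c[R']\le c(m)$ and $\|R-R'\|\le72\eta_k$.

It follows that $|c[R]-c[R']|=O(k^22^{-k})$. For $\alpha$ and $\beta$ this is (P2). For $I$, write $I[p]=H(p_1)+H(p_2)-H(p)$, where $H$ is Shannon entropy. Then use the standard bound $|H(p)-H(p')|\le\delta\log(D/\delta)$ for laws on $D\ge2$ points with $\|p-p'\|\le\delta\le1/2$. Here $\log D=O(k^2)$.

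Thus $c[R]\le c(m)+1/k$ for large $k$. The table $R$ has the form $(1-\epsilon_k)Q\oplus\epsilon_kQ'$, and $\theta_c(\epsilon_k)>b+1/k$ for large $k$. Lemma 10 therefore forces
$$c[Q]\le c(m)+1/k.$$
By (6), $Q$ is eventually one of the competitors in (4). Hence $\hat c^{(k)}(m)\le c(m)$.

In both cases the conclusion holds for all $m_0\le m\le k$ at once, and it is trivial for $m>k$. This proves Theorem 1. ∎

## 5. Proof of Theorem 3

In all three cases the process is unsaturated. Put
$$Z_{n,N}=\mathsf A_N\delta_{W_n},\qquad K_n(N)=H(p_n)-\mathbb E\,H(Z_{n,N}).$$
Concavity of entropy gives $K_n(N)\ge0$. For $\gamma\in(0,1)$, let $M_n$ be the largest power of two not exceeding $n^\gamma$. We first show that, for a suitable $\gamma$,
$$K_n(M_n)=o(\log n).\tag{7}$$
We then show that (7) implies the theorem. The index $n$ is often omitted.

### 5.1 The entropy estimate

**Case (a).** Take $\gamma=1/2$ and use $K_n(M_n)\le\log D_n$.

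**Case (b).** Here (7) is a version in expectation of the entropy estimation theorem of Ornstein and Weiss [14]. We include a proof. If $k_n$ is bounded, case (a) applies, so let $k=k_n\to\infty$.

Choose $\gamma<1$ with $\gamma(h+\varepsilon)>h+\varepsilon/2$. By the Shannon–McMillan theorem, there is a set $\mathcal T$ of words with $\mathbb P(W\notin\mathcal T)\to0$ and $|\mathcal T|\le e^{k(h+\varepsilon/2)}$. This bound is $O(M^{1-\delta})$ for some $\delta>0$.

For $0\le t<M$ put $V_t=W\circ T^t$. Let $V'_t=V_t$ if $V_t\in\mathcal T$, and $V'_t=*$ otherwise. The empirical law $Z'$ of the $V_t'$ takes at most $(M+1)^{|\mathcal T|}=e^{o(M)}$ values.

Write $\mathrm{Ent}$ for the entropy of a random variable. If $C$ is a residue class modulo $k$ in $\{0,\dots,M-1\}$, the words $(V_t)_{t\in C}$ tile an interval. Hence
$$|C|kh\le\mathrm{Ent}\big((V_t)_{t\in C}\big)\le\mathrm{Ent}(Z')+\sum_{t\in C}\big[\mathrm{Ent}(V_t'\mid Z')+\mathrm{Ent}(V_t\mid V_t')\big].$$
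Here $\mathrm{Ent}(Z')=o(M)$, and $\mathrm{Ent}(V_t\mid V_t')\le\mathbb P(W\notin\mathcal T)\,k\log|\mathcal X|=o(k)$. By Gibbs' inequality,
$$\sum_{t<M}\mathrm{Ent}(V_t'\mid Z')\le-\sum_{t<M}\mathbb E\log Z'(V_t')=M\,\mathbb EH(Z')\le M\,\mathbb EH(Z_M).$$
Summing over the $k$ classes and dividing by $M$ gives $kh\le\mathbb EH(Z_M)+o(k)$. Since $H(p)=kh+o(k)$ and $k=O(\log n)$, (7) follows.

**Case (c).** Take $\gamma=1-\varepsilon/2$, so that $D\le M$ for large $n$.

We need a dimension-free covariance inequality of the type proved by Dehling and Philipp [4]. Let $\xi,\zeta$ be finite-valued random vectors in a Euclidean unit ball, measurable for $\mathcal F_{-\infty}^t$ and $\mathcal F_{t+m}^\infty$ respectively. Then
$$\mathbb E\langle\xi,\zeta\rangle\le\langle\mathbb E\xi,\mathbb E\zeta\rangle+8\alpha(m).\tag{8}$$
To see this, put $a_{xy}=\mathbb P(\xi=x,\zeta=y)-\mathbb P(\xi=x)\mathbb P(\zeta=y)$. For all signs $s_x,s'_y$ we have $\sum a_{xy}s_xs'_y\le4\alpha(m)$. Grothendieck's inequality, whose constant is less than $2$ [9], gives $\sum a_{xy}\langle x,y\rangle\le8\alpha(m)$.

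Let $S_N=NZ_N$ be the vector of counts, and put
$$\Lambda(N)=\log N-\mathbb EH(Z_N)=\frac1N\,\mathbb E\sum_wS_N(w)\log S_N(w).$$
Then $\Lambda(1)=0$. Since $S_{2N}=S_N+S_N\circ T^N$,
$$\Lambda(2N)-\Lambda(N)=\frac1{2N}\,\mathbb E\sum_w\chi\big(S_N(w),\,S_N(w)\circ T^N\big),$$
where $\chi(a,b)=(a+b)\log(a+b)-a\log a-b\log b$.

We have $\chi(a,b)\le(a+b)\log2$. We also have $\chi(a,b)\le2\sqrt{ab}$, because $\log(1+x)\le\sqrt x$. Use the first bound when $Np(w)>1$ and the second otherwise. With $\xi=\big(\sqrt{Z_N(w)}\big)_{w:\,Np(w)\le1}$, this gives
$$\Lambda(2N)-\Lambda(N)\le\log2\sum_{w:\,Np(w)>1}p(w)+\mathbb E\langle\xi,\xi\circ T^N\rangle.\tag{9}$$

Clearly $|\xi|\le1$. Counts are integers, so $\mathbb E\sqrt{S_N(w)}\le\mathbb ES_N(w)=Np(w)$. Hence $|\mathbb E\xi|^2\le\sum_{w:\,Np(w)\le1}Np(w)^2$.

Fix $m$. By (1) and the inequality $(\sqrt a-\sqrt b)^2\le|a-b|$,
$$|\xi\circ T^{N+k+m}-\xi\circ T^N|^2\le2\min\{1,(k+m)/N\}.$$
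Applying (8) with $\zeta=\xi\circ T^{N+k+m}$ now gives
$$\mathbb E\langle\xi,\xi\circ T^N\rangle\le\sum_{w:\,Np(w)\le1}Np(w)^2+8\alpha(m)+\sqrt{2\min\{1,(k+m)/N\}}.$$

Insert this in (9) and sum over $N=1,2,4,\dots,M/2$. For each $w$, at most $\log_2^+(Mp(w))$ of these $N$ have $Np(w)>1$. The values $Np(w)$ over the remaining $N$ sum to at most $2$. Thus
$$\Lambda(M)\le\sum_wp(w)\log^+(Mp(w))+2+8\alpha(m)\log_2M+O(\log(k+m)).$$
Since $\log^+x\le\log x+1/x$, the first sum is at most $\log M-H(p)+D/M$. Therefore
$$K_n(M)\le3+8\alpha(m)\log_2M+O(\log(k+m)).$$
Divide by $\log n$, let $n\to\infty$, and then let $m\to\infty$. This proves (7).

### 5.2 Convergence in mean at an intermediate scale

Fix $\gamma'\in(\gamma,1)$. Since $Z_{2N}=(Z_N+Z_N\circ T^N)/2$, Pinsker's inequality gives
$$K_n(N)-K_n(2N)\ge\tfrac18\,\mathbb E\|Z_N\circ T^N-Z_N\|^2 .$$
The interval $[M_n,n^{\gamma'}]$ contains at least $(\gamma'-\gamma)\log_2n$ powers of two. Over these, the left sides sum to at most $K_n(M_n)$. By (7), one of them, $N=N_n$, satisfies $\mathbb E\|Z\circ T^N-Z\|\to0$, where $Z=Z_{n,N_n}$. By (1) and the triangle inequality,
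$$u_n:=\mathbb E\|Z\circ T-Z\|+\mathbb E\|Z\circ T^{2N}-Z\|\to0.$$

We claim that
$$\mathbb E\|Z_{n,N_n}-p_n\|\to0.\tag{10}$$

We round $Z$ to a single bit by correlated sampling [3, 8]. Independently of the process, take i.i.d. uniform points $(w_i,x_i)$ in the product of the range of $W_n$ with $[0,1]$, and independent fair bits $\sigma_i$. For a probability vector $z$, put $r(z)=\sigma_i$, where $i$ is the first index with $x_i<z(w_i)$.

The indices selected by $z$ and $z'$ differ with probability $\|z-z'\|/\sum_w\max\{z(w),z'(w)\}$. Hence
$$\tfrac14\|z-z'\|\le\Pr\big(r(z)\ne r(z')\big)\le\tfrac12\|z-z'\|.$$

For a fixed realization of $r$, put $Y=r(Z)$ and
$$\tau(r)=\mathbb P(Y\circ T\ne Y)+\mathbb P(Y\circ T^{2N}\ne Y),\qquad v(r)=2\,\mathbb P(Y=0)\,\mathbb P(Y=1).$$
The mean of $\tau(r)$ is at most $u_n/2$. If $Z^*$ is an independent copy of $Z$, the mean of $v(r)$ is at least $\frac14\mathbb E\|Z-Z^*\|$. By Jensen's inequality this is at least $\frac14\mathbb E\|Z-p_n\|$.

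Suppose that $\mathbb E\|Z-p_n\|\ge8a>0$ for infinitely many $n$. For these $n$ we have $\Pr(v(r)\ge a)\ge a$. So some realization has both $v(r)\ge a$ and $\tau(r)\le u_n/a$.

Pass to a subsequence on which $u_n$ is summable. The resulting bits $Y$ are $\mathcal F_1^{2N_n}$-measurable, because $k_n\le N_n$ for large $n$. By Lemma 7 they eventually equal constants almost surely. This contradicts $v(r)\ge a$ and proves (10).

### 5.3 Almost sure convergence

Choose $\lambda>1$ and $\gamma''$ with $\gamma'<\gamma''<1/\lambda$. Put $n_j=\lceil\exp(\lambda^j)\rceil$ and
$$g_j=\tfrac12\|Z_{n_j,N_{n_j}}-p_{n_j}\|\in[0,1].$$
By (10), $\mathbb Eg_j\to0$. For large $j$, the variable $g_j$ is $\mathcal F_1^{L_j}$-measurable, with $L_j=2N_{n_j}\le2n_j^{\gamma'}$.

The number of powers of two in $[L_j,n_j^{\gamma''}]$ grows exponentially in $j$, so it eventually exceeds $8j^8$. Apply Proposition 9 to $f_j=(g_j,1-g_j)$ with $\eta_j=j^{-2}$. It gives $N_j'\le n_j^{\gamma''}$ such that, almost surely for all large $j$,
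$$\bar g_j:=\mathsf A_{N_j'}g_j\le2\,\mathbb Eg_j+37j^{-2}.$$
In particular $\bar g_j\to0$ almost surely.

Let $n_{j-1}<n\le n_j$ and $n'=n-k_n+1$. The variable $W_n$ is a function of $W_{n_j}$. Using (1) twice,
$$\|\hat p_n-p_n\|\le\|Z_{n_j,n'}-p_{n_j}\|\le2\mathsf A_{n'}g_j+\frac{2N_{n_j}}{n'}\le2\mathsf A_{n'}\bar g_j+\frac{6n_j^{\gamma''}}{n'}.$$
The last term tends to zero because $\lambda\gamma''<1$. For each fixed $i$, the ergodic theorem applied to $\sup_{j\ge i}\bar g_j$ now gives
$$\limsup_n\|\hat p_n-p_n\|\le2\,\mathbb E\sup_{j\ge i}\bar g_j\quad\text{almost surely}.$$
By dominated convergence, the right side tends to zero as $i\to\infty$. ∎

## 6. The remaining proofs

**Proof of Corollary 4.** Fix $l\ge m$. For large $n$, the table with split point $j=l$ maps coordinatewise onto $\hat\pi_{l,n-k_n+1}^{[m]}$. The ergodic theorem, (P1), (P2) and (3) give $\liminf_n\tilde c_n(m)\ge c(m)$ almost surely.

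If the process is saturated, then $\tilde c_n(m)\le\bar c=c(m)$. Otherwise (P2) gives $\tilde c_n(m)\le c(m)+2\|\hat p_n-p_n\|$, and Theorem 3(a) or 3(b) applies. For (b), use $h\le\log|\mathcal X|$. ∎

**Proof of Corollary 5.** Choose integers $\ell_n\uparrow\infty$ with $2^{-\ell_n}=o(b_n)$. In the first case we can also arrange $2^{d\ell_n}\le n^{1-\varepsilon/2}$, and in the second $\ell_n=o(\log n)$.

If $X_1\in[-\ell_n,\ell_n)^d$, let $W_n$ be the dyadic cube of side $2^{-\ell_n}$ containing $X_1$. Otherwise let $W_n=*$. Then $W_n$ has at most $(2\ell_n)^d2^{d\ell_n}+1$ values, so Theorem 3(c) or 3(a) gives $\|\hat p_n-p_n\|\to0$ almost surely.

Put $\kappa_n(x)=b_n^{-d}\kappa(x/b_n)$ and
$$\omega_n=\sup_{|u|\le\sqrt d\,2^{-\ell_n}/b_n}\int|\kappa(x-u)-\kappa(x)|\,dx .$$
Translation is continuous in $L^1$, so $\omega_n\to0$.

In both the empirical measure and the law of $X_1$, move the mass of each cube to its centre and discard the mass of $*$. Comparing the convolutions with $\kappa_n$ before and after this change gives
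$$\int|f_n-\kappa_n*f|\le2\omega_n+\hat p_n(*)+p_n(*)+\|\hat p_n-p_n\|\to0 .$$
Finally, $\kappa_n*f\to f$ in $L^1$. ∎

**Proof of Proposition 6.** This is a standard category argument. The ergodic binary laws form a Polish space without isolated points in the weak topology. Two classical families are dense in it: the laws of periodic orbits, and the Markov laws of finite order with positive transition probabilities. The latter have $c(1)<\bar c$, and their coefficients decay geometrically.

For an orbit of least period $r$, the phase is a function of the past and also of any future. So $c(m)\ge c[\Delta_r]$. Only finitely many orbits have a given period. By (3) and (P2), $c(m)$ is lower semicontinuous in the law. Hence $\{c(m)>a\}$ is open and dense for every $a<\bar c$. By Baire's theorem, the saturated laws are dense.

Suppose that a hypothesis contains all these Markov laws and no saturated law. Its indicator function then has no point of continuity. A consistent test would make this indicator a pointwise limit of continuous functions, namely the acceptance probabilities. By Baire's theorem such a limit has a point of continuity, so no consistent test exists.

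This covers the three listed hypotheses, and also the hypothesis $c(1)<\bar c$. If an estimator $\check c_n$ converged to $c(1)$ and were eventually at least $c(1)$, then accepting when $\check c_n<\bar c$ would be a consistent test of that last hypothesis. ∎
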